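\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Online Contention Resolution Schemes via a Potential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feldman, Svensson and Zenklusen on the existence of greedy online contention resolution schemes (OCRSs). The difficult part of their theorem is a $(b,1-b)$-selectable deterministic scheme for matroids. It is usually obtained by growing a set of protected elements and showing that the growth stops before it covers the ground set. We instead let the protected set minimize $\E[\rank(R\cup S)]-(1-b)\rank(S)$, where $R$ is the set of active elements. Both properties required of this set then follow by comparing two values of the function, and there is no process to analyze.

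The same function yields an efficient implementation. We also include short proofs for matching and knapsack constraints, and thus recover the entire theorem with its original constants.
\end{abstract}

\section{Introduction}

Many Bayesian selection problems can be solved by computing a fractional solution in advance and rounding it while the elements arrive. Feldman, Svensson and Zenklusen~\cite{FSZ16} isolated this rounding task under the name \emph{online contention resolution}, building on the offline schemes of Chekuri et al.~\cite{CVZ14}. Their main theorem provides schemes for matroids, matchings and knapsacks that work even when the arrival order is chosen with knowledge of all random outcomes. The matroid scheme has since been adapted to sample access~\cite{FLTWWZ24,FSZ26}, to matroid unions~\cite{AGPRWWZ25} and to dynamic inputs~\cite{FKLS26}. Better constants are known for matroids when the order is fixed and known~\cite{LS18}, or when only the total value of the selection matters~\cite{ABHM26}, but these results do not give the per-element guarantee against arbitrary orders that is studied here.

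A standard example (see~\cite{BIK07}) shows where the difficulty lies. Take the graphic matroid formed by an edge $uv$ and $k$ internally disjoint $u$--$v$ paths of length two. Let $uv$ be active with probability $b>0$ and every other edge with probability $b/2$, independently. These probabilities are $b$ times the marginals of a random spanning tree. Nevertheless, for large $k$ some path is very likely to be entirely active, and an algorithm that accepts this path must reject $uv$. The remedy is to \emph{protect} $uv$ by treating the other edges as if $uv$ had already been accepted.

In a general matroid on a ground set $N$, with a random set $R$ of active elements, one needs a protected set $S$ with two properties:
\begin{itemize}\setlength\itemsep{0em}
\item[(P1)] every element outside $S$ is spanned by $R\cup S$ with probability at most $b$;
\item[(P2)] $S\neq N$, so that one can recurse on $S$.
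\end{itemize}
The subject of this paper is a direct way to find such a set. We fix the terminology in Section~\ref{ssc:definitions}, and in Section~\ref{ssc:results} we state the theorem and compare our proof with earlier ones.

\subsection{Greedy online contention resolution schemes}\label{ssc:definitions}

The definitions below are those of~\cite{FSZ16}. Let $\cF\subseteq 2^N$ be a down-closed family of feasible subsets of a finite set $N$, and let $P\subseteq[0,1]^N$ be a \emph{relaxation} of $\cF$, i.e., a polytope whose integral points are the characteristic vectors of the feasible sets. We assume that all singletons are feasible.\footnote{This is implicit in~\cite{FSZ16}. An element that lies in no feasible set, such as a loop of a matroid, can never be selectable. Such elements are deleted, and the guarantees apply to all the others.} For $x\in P$, the set $R(x)$ of \emph{active} elements contains each $e\in N$ independently with probability $x_e$. We write $A+e$ for $A\cup\{e\}$ and $x(A)$ for $\sum_{e\in A}x_e$.

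\begin{definition}[greedy OCRS]
Given $x\in P$, a greedy OCRS chooses a nonempty down-closed family $\cF_x\subseteq\cF$ before any element arrives. It then accepts each arriving active element whose addition keeps the accepted set in $\cF_x$. The scheme is \emph{deterministic} if $\cF_x$ is a function of $x$, and \emph{randomized} if $\cF_x$ is drawn at random, independently of $R(x)$. It is \emph{efficient} if a polynomial time membership test for $\cF_x$ can be sampled in polynomial time.
\end{definition}

\begin{definition}[selectability]
An element $e$ is \emph{selectable} if $I+e\in\cF_x$ for every $I\in\cF_x$ with $I\subseteq R(x)$. A greedy OCRS is \emph{$(b,c)$-selectable} if, for every $x\in b\cdot P$, each element is selectable with probability at least $c$.
\end{definition}

An element that is active and selectable is accepted under every arrival order. Moreover, whether $e$ is selectable does not depend on whether $e$ is active, because the condition is trivial for sets $I$ containing $e$. Hence, a $(b,c)$-selectable scheme accepts $e$ with probability at least $c\cdot x_e$ against any adversary.

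\subsection{Our results}\label{ssc:results}

We give a self-contained proof of the following theorem.

\begin{theorem}[Feldman, Svensson and Zenklusen~{\cite[Theorem~1.8]{FSZ16}}]\label{thm:main}
The following greedy OCRSs exist.
\begin{itemize}\setlength\itemsep{0em}
\item Matroid polytopes: a deterministic $(b,1-b)$-selectable scheme, for each $b\in[0,1]$.
\item Matching polytopes, and also their degree relaxations: a randomized $(b,e^{-2b})$-selectable scheme, for each $b\in[0,1]$.
\item The natural relaxation of a knapsack constraint: a randomized $(b,\frac{1-2b}{2-2b})$-selectable scheme, for each $b\in[0,1/2]$.
\end{itemize}
The last two schemes are efficient. The first has an efficient randomized version that loses an arbitrarily small constant in selectability.
\end{theorem}

Our contribution concerns the matroid case. In~\cite{FSZ16}, the set $S$ is grown by adding elements that are likely to be spanned, until none is left. This secures (P1), and the work lies in proving (P2). That proof raises $x$ to the scaled base polytope, regroups the additions into rounds, and picks a basis of $S$ that follows the rounds. It uses this basis to build an auxiliary random set, bounds the expected size of that set by summing along the basis, and applies a polytope inequality to its span to conclude that $x(S)<x(N)$. The later works~\cite{FLTWWZ24,AGPRWWZ25,FSZ26,FKLS26} also obtain the protected set from a growth process. Some of them track its rank, which shrinks geometrically along the recursion when the threshold exceeds $b$~\cite{FSZ26,FKLS26}.

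We need neither the process nor any of these steps. Our set $S$ is a minimizer of
\[
\Phi(S)=\E[\rank(R\cup S)]-(1-b)\rank(S)\enspace.
\]
Property (P1) is then the inequality $\Phi(S)\leq\Phi(S+e)$, and (P2) comes from the inequality $\Phi(\varnothing)\leq\Phi(N)$.

Several ingredients come from earlier work. Contracting $S$ and recursing on it is the chain decomposition of~\cite{FSZ16}. The closest precursor of $\Phi$ is the bound $x(N)+(1-b)\rank(S)$ on the expected size of the auxiliary set in the proof of~\cite[Lemma~2.4]{FSZ16}, which implies $\Phi(S)\leq x(N)$ for the set grown there. Measuring what remains of a random instance after a contraction is also the idea behind the thresholds of Kleinberg and Weinberg~\cite{KW12}. Finally, chains of minors have been chosen by an extremal density rule for secretary problems~\cite{Soto13} and prophet inequalities~\cite{ABHM26}. What is new here, to the best of our knowledge, is the use of $\Phi$ as an objective that \emph{defines} the protected set.

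The original proofs for matchings and knapsacks are already short. We keep their ideas and only choose the parameters so that the calculations become symmetric.

\subsection{Applications}

The reductions of~\cite{FSZ16} for intersections of constraints, prophet inequalities, posted prices and stochastic probing use a greedy OCRS only through its selectability and efficiency. They therefore apply unchanged to the schemes below, and we do not repeat them.

\section{Constructing the Schemes}

Sections~\ref{ssc:matroids}, \ref{ssc:matchings} and~\ref{ssc:knapsack} prove the three parts of Theorem~\ref{thm:main}, in this order.

\subsection{OCRS for matroids}\label{ssc:matroids}

Let $M=(N,\cF)$ be a loopless matroid, and let $P_\cF=\{x\in\mathbb{R}_{\geq0}^N\mid x(A)\leq\rank(A)\ \ \forall A\subseteq N\}$ be its polytope. The textbook facts that we use are listed in Appendix~\ref{app:matroids}.

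\begin{theorem}\label{thm:matroid}
For every $b\in[0,1]$ and $x\in b\cdot P_\cF$, there is a nonempty down-closed family $\cF_x\subseteq\cF$ for which each element is selectable with probability at least $1-b$.
\end{theorem}

The protected set is supplied by the next lemma.

\begin{lemma}\label{lem:protect}
Suppose that $N\neq\varnothing$, and let $R\subseteq N$ be a random set with $\E[\rank(R)]\leq b\cdot\rank(N)$. Then some $S\subsetneq N$ satisfies
\[
\Pr[e\notin\spn(R\cup S)]\geq 1-b\qquad\forall e\in N\setminus S\enspace.
\]
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
We use induction on $|N|$, taking $\cF_x=\{\varnothing\}$ when $N=\varnothing$. For $N\neq\varnothing$, the set $R=R(x)$ obeys $\E[\rank(R)]\leq\E[|R|]=x(N)\leq b\cdot\rank(N)$, so Lemma~\ref{lem:protect} gives a set $S\subsetneq N$. The restriction of $x$ to $S$ lies in $b$ times the polytope of $M|_S$. Let $\cF'$ be the family provided for it by the induction hypothesis, and define
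\[
\cF_x=\{I\subseteq N\mid I\cap S\in\cF'\text{ and }I\setminus S\text{ is independent in }M/S\}\enspace.
\]
This family is nonempty and down-closed. Each of its members is the union of an independent set of $M|_S$ and an independent set of $M/S$, and so belongs to $\cF$.

Adding an element $e\in S$ to a set $I$ does not change $I\setminus S$. Thus, $e$ is selectable for $\cF_x$ whenever it is selectable for $\cF'$ with active set $R\cap S$, which has probability at least $1-b$.

Adding an element $e\notin S$ does not change $I\cap S$. With probability at least $1-b$ we have $e\notin\spn(R\cup S)$. In this case, every $I\in\cF_x$ with $I\subseteq R$ satisfies $e\notin\spn(I\cup S)$, so $(I\setminus S)+e$ is independent in $M/S$. Thus, $e$ is selectable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:protect}]
For $S\subseteq N$, let $\Phi(S)=\E[\rank(R\cup S)]-(1-b)\rank(S)$. Replacing $S$ by its span does not change $\Phi(S)$, so $\Phi$ attains its minimum at a flat $S$. We may take $S\neq N$, because $\varnothing$ is a flat and
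\begin{equation}\label{eq:ends}
\Phi(\varnothing)=\E[\rank(R)]\leq b\cdot\rank(N)=\Phi(N)\enspace.
\end{equation}
Adding an element $e\notin S$ to the flat $S$ raises $\rank(S)$ by one, and raises $\rank(R\cup S)$ by one exactly when $e\notin\spn(R\cup S)$. Hence,
\begin{equation}\label{eq:step}
\Phi(S+e)-\Phi(S)=\Pr[e\notin\spn(R\cup S)]-(1-b)\enspace,
\end{equation}
and the left side is nonnegative by the minimality of $\Phi(S)$.
\end{proof}

\noindent\textbf{Remark:} The geometric decay of the ranks mentioned in Section~\ref{ssc:results} can also be read off from $\Phi$. If $\Phi$ is defined with some $\tau\in(b,1]$ in place of $b$, then the selectability becomes $1-\tau$, and the minimizer obeys $\tau\cdot\rank(S)\leq\Phi(S)\leq\Phi(\varnothing)\leq b\cdot\rank(N)$.

\subsubsection*{Efficient implementation}

The existence proof is now complete. For an algorithm, it is enough to find an approximate local minimum of $\Phi$. Let $n=|N|$. As in~\cite{FSZ16}, the matroid is given by an independence oracle, probabilities are estimated by sampling, and a Bernoulli variable can be sampled in constant time.

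\begin{lemma}\label{lem:efficient}
Let $x\in b\cdot P_\cF$ and $\eps,\delta\in(0,1)$. With $\poly(n)\cdot\eps^{-2}\log(2/\delta)$ operations and oracle calls, one can construct a polynomial time membership test for a nonempty down-closed family $\cF_x\subseteq\cF$ such that, with probability at least $1-\delta$ over the construction, each element is selectable with probability at least $1-b-\eps$.
\end{lemma}

\begin{proof}
We follow the recursion of Theorem~\ref{thm:matroid}, and find $S$ as follows. Start with $S=\varnothing$. For every $e\in N\setminus S$, estimate $\Pr[e\notin\spn(R\cup S)]$ from $m=\lceil2\eps^{-2}\ln(2n^3/\delta)\rceil$ fresh samples of $R=R(x)$. If some estimate is below $1-b-\eps/2$, replace $S$ by $\spn(S+e)$ for the corresponding $e$ and repeat; otherwise, return $S$. Should $S$ become the whole current ground set, abandon the construction and output $\cF$.

The recursion has at most $n$ levels, each level examines at most $n$ flats, and each flat needs at most $n$ estimates. This gives the running time. By Hoeffding's inequality~\cite{Hoeffding63}, an estimate errs by more than $\eps/2$ with probability at most $2\exp(-m\eps^2/2)\leq\delta/n^3$. Thus, with probability at least $1-\delta$, no estimate does.

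In that case, identity~\eqref{eq:step}, which holds for every flat, shows that each replacement strictly decreases $\Phi$. By~\eqref{eq:ends}, the set $S$ never reaches $N$. The returned set satisfies the conclusion of Lemma~\ref{lem:protect} with $1-b-\eps$ in place of $1-b$, and the induction in Theorem~\ref{thm:matroid} gives the same bound on selectability. Testing membership in $\cF_x$ takes one independence test in a minor of $M$ per level.
\end{proof}

Choosing $\delta=\eps$ gives an efficient randomized $(b,1-b-2\eps)$-selectable greedy OCRS.

\subsection{OCRS for matchings}\label{ssc:matchings}

For a graph $G=(V,E)$, let $P_G=\{x\in\mathbb{R}_{\geq0}^E\mid x(\delta(u))\leq1\ \ \forall u\in V\}$, where $\delta(u)$ denotes the edges at $u$. This polytope contains the matching polytope. As in~\cite{FSZ16}, we discard a random set of edges in advance; other versions of this standard attenuation step appear in~\cite{BGMMS21,PRSW22}. We keep an edge $g$ with probability $1/(1+x_g)$, whereas~\cite{FSZ16} uses $(1-e^{-x_g})/x_g$. With our choice, an edge and its neighbors contribute factors of the same form.

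\begin{theorem}
For every $b\in[0,1]$, the polytope $P_G$ has an efficient $(b,e^{-2b})$-selectable randomized greedy OCRS.
\end{theorem}

\begin{proof}
Given $x\in b\cdot P_G$, let $K$ contain each edge $h$ independently with probability $1/(1+x_h)$, and let $\cF_x$ consist of the matchings inside $K$. Then $\Pr[h\notin K\cap R(x)]=1-x_h/(1+x_h)=1/(1+x_h)$ as well. An edge $g=uv$ is selectable if $g\in K$ and no other edge of $D=\delta(u)\cup\delta(v)$ lies in $K\cap R(x)$. By independence, this has probability
\[
\prod_{h\in D}\frac{1}{1+x_h}\geq e^{-x(D)}\geq e^{-2b}\enspace.\qedhere
\]
\end{proof}

\subsection{OCRS for a knapsack constraint}\label{ssc:knapsack}

Here each element has a size $s_e\in[0,1]$, a set $A$ is feasible if $s(A)\leq1$, and the relaxation is $P=\{x\in[0,1]^N\mid\sum_{e\in N}s_ex_e\leq1\}$. The scheme makes a random choice between large and small elements. This is the scheme of~\cite{FSZ16}, which draws on~\cite{CVZ14}, written so that one calculation covers both classes.

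\begin{theorem}
For every $b\in[0,1/2]$, the polytope $P$ has an efficient $(b,\frac{1-2b}{2-2b})$-selectable randomized greedy OCRS.
\end{theorem}

\begin{proof}
Given $x\in b\cdot P$, let $N_1=\{e\in N\mid s_e>1/2\}$, $N_2=N\setminus N_1$ and $a_j=1-2\sum_{e\in N_j}s_ex_e$. Then $a_1,a_2\in[0,1]$ and $a_1+a_2\geq2-2b\geq1$. Choose $j\in\{1,2\}$ with probability $a_{3-j}/(a_1+a_2)$, and let $\cF_x$ consist of the feasible subsets of $N_j$.

By Markov's inequality, $s(R(x)\cap N_j)\leq1/2$ with probability at least $a_j$. If this holds and $j$ is chosen, then all elements of $N_j$ are selectable: for $j=1$ no element of $N_1$ is active, and for $j=2$ each element fits into the remaining half. Since $(1-a_1)(1-a_2)\geq0$, every element is selectable with probability at least
\[
\frac{a_1a_2}{a_1+a_2}\geq1-\frac{1}{a_1+a_2}\geq\frac{1-2b}{2-2b}\enspace.\qedhere
\]
\end{proof}

\appendix
\section{Matroid Terminology}\label{app:matroids}

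Everything in this appendix can be found in~\cite{Oxley11}. In a matroid $M=(N,\cF)$, the number $\rank(A)$ is the largest size of an independent subset of $A$, and $\spn(A)=\{e\in N\mid\rank(A+e)=\rank(A)\}$. Adding an element outside $\spn(A)$ to $A$ raises the rank by exactly one. The span is monotone under inclusion, and $\rank(B\cup\spn(A))=\rank(B\cup A)$ for all $A,B\subseteq N$.

A \emph{flat} is a set that equals its span. The span of any set is a flat. The matroid is \emph{loopless} if all singletons are independent, or equivalently, if $\varnothing$ is a flat.

For $S\subseteq N$, the \emph{restriction} $M|_S$ is the matroid on $S$ whose independent sets are those of $M$ contained in $S$. It is loopless if $M$ is. The \emph{contraction} $M/S$ is the matroid on $N\setminus S$ in which $J$ is independent if $\rank(J\cup S)=|J|+\rank(S)$. For such a set $J$, the set $J+e$ is independent in $M/S$ whenever $e\notin\spn(J\cup S)$. Moreover, $I\cup J$ is independent in $M$ for every independent $I\subseteq S$, since submodularity gives $\rank(I\cup J)-\rank(I)\geq\rank(S\cup J)-\rank(S)=|J|$.

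\end{document}
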